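# Sharp power laws for the entanglement between a dilute system and a many body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $N$ bosons are shared between a crowded system and a dilute one, their entanglement has been found to decay as a power of the occupancy ratio $R$. The evidence has been perturbative at fixed $N$ and numerical at large $N$. Here we prove that, at fixed $N$, particle conservation alone forces this law on every pure state, and we bound the negativity of a broad class of steady states between two powers of $R$. For the two-site Bose-Hubbard model and the quantum asymmetric inclusion process, we find the leading entanglement in the whole regime $R\gg N$, with errors uniform in $N$ and in all couplings. The large $N$ exponents follow exactly: $R\propto N^2$, the entropy decays as $R^{-1/2}\ln R$, and the logarithmic negativity as $R^{-1/4}$. No two-site state with $R\propto N^2$ has smaller exponents. We also treat arbitrary lattices, and show that the law survives in the continuum.

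## I. Introduction

A many body system can be steered through a small system that is entangled with it. A striking example is the entanglement of thousands of atoms by a single photon [1]. It is therefore useful to know how much entanglement survives as the two populations become very unequal.

Shpielberg [2] posed this question for $N$ bosons shared between systems $A$ and $B$, with $R=\langle \hat n_A\rangle/\langle \hat n_B\rangle\gg1$. He studied the ground state of the two-site Bose-Hubbard model and the steady state of the quantum asymmetric inclusion process (QASIP). The von Neumann entanglement entropy behaved as $E_{vn}\sim R^{-\alpha}\ln R$ and the logarithmic negativity as $E_{ln}\sim R^{-\alpha}$. Three limits at fixed $N$ were treated perturbatively. The large $N$ exponents were fitted, and their derivation was left open. The law was argued to be typical on lattices and conjectured to fail in the continuum.

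The strongest general result we know is the sequel [3]. It derives $E_{vn}\propto \ln R/R$, and Rényi analogues, for ground states at fixed $N$. It assumes a finite-dimensional Hilbert space and a perturbative expansion about an empty $B$. Mixed states, and systems without such an expansion, are listed there as open.

Other work addresses neighbouring questions. Refs. [4,5] study ground state entanglement on two sites, and Ref. [6] bounds the entropy at fixed $N$ without constraining $R$. Without dephasing, the QASIP is the driven Dicke model, whose steady state is known [7]. Its entanglement has been studied with both sites macroscopically occupied [8]. Small regions of ideal and weakly interacting condensates are known to be weakly entangled [9,10].

In this work we remove the perturbative assumption and the restriction to fixed $N$. We first derive bounds that need no model. We then solve both models of Ref. [2] to leading order throughout the dilute regime $R\gg N$, which contains all five limits considered there. Some of the leading terms can be guessed by treating $B$ as a linear oscillator, in the manner of Holstein and Primakoff [11]. We control the errors uniformly, and find a regime in which that guess is wrong.

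Sec. II presents the models and the results. Sec. III contains the derivations, and Sec. IV discusses their consequences and limits. Appendix A collects facts about the quantifiers. Appendices B and C treat general lattices and the continuum.

## II. Models and results

All states have a definite boson number $N$. Let $p_k$ be the probability of finding $k$ particles in $B$, and set

$$m=\langle\hat n_B\rangle=\frac{N}{R+1}>0,\qquad q_k=k(N+1-k).$$

For $1\le k\le N$ we have $N\le q_k\le kN$ and $q_{k+1}\le 2q_k$. We write $h$ for the binary entropy, and

$$\phi(x)=x\ln(e/x),\qquad g(x)=(1+x)\ln(1+x)-x\ln x .$$

Entropies are in nats and $E_{ln}=\log_2\|\rho^{PT}\|_1$. Constants in $O(\cdot)$ are absolute, except in limits where we explicitly hold parameters fixed.

### A. Arbitrary states

Consider a finite lattice with $d$ sites in $B$. Then $B$ has $D_k=\binom{k+d-1}{k}$ states with $k$ particles. Put $\Lambda=\sum_{k=1}^N D_k/k$, which is close to $\ln N$ for $d=1$ and large $N$. We write Hamiltonians as

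$$H=H_0+V,\qquad V=-\sum_{i\in A,\,j\in B}\big(J_{ij}\hat b_i^\dagger \hat b_j+\text{h.c.}\big),\tag{1}$$

where $H_0$ is arbitrary except that it conserves $\hat n_A$ and $\hat n_B$ separately.

**Result 1.**

(a) Every pure state with $R\ge N$ satisfies

$$E_{vn}\ge h\Big(\frac1{R+1}\Big),\qquad E_{ln}\ge\log_2\Big(1+\frac{2\sqrt R}{R+1}\Big).\tag{2}$$

(b) Every pure state satisfies $E_{vn}\le d\,g(m/d)$. Every state, pure or mixed, satisfies

$$E_{ln}\le\inf_{\theta>0}\log_2\Big[(m+\theta)\sum_{k=0}^N\frac{D_k}{k+\theta}\Big]\le 2\log_2\big(1+\sqrt{\Lambda m}\big).\tag{3}$$

(c) Take a Lindblad equation with Hamiltonian (1) and number-conserving jump operators. Suppose its dissipator drains $B$ at a rate at least $\kappa>0$, meaning $\mathcal D^\dagger(\hat n_B)\le-\kappa\hat n_B$. With $J_1=\sum|J_{ij}|$, every steady state satisfies

$$E_{ln}\ge\log_2\Big[1+\frac{\kappa}{J_1(R+1)}\Big].\tag{4}$$

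These bounds are sharp. Both parts of (2) are equalities for the cat state $(\sqrt R\,|N,0\rangle+|0,N\rangle)/\sqrt{R+1}$. The condition $R\ge N$ cannot be dropped, since the product state $|N-1,1\rangle$ has $R=N-1$. On two sites, the first inequality in (3) is attained for every $N$ and every $R>1$. Eq. (4) is an equality for the QASIP with $N=1$.

Result 1 has two main consequences.

First, fix $N$ and the lattice, and let $R\to\infty$. Every pure state then has $E_{vn}$ of order $\ln R/R$ and $E_{ln}$ of order $R^{-1/2}$, whatever its origin. For the steady states in (c), with $\kappa/J_1$ bounded below, $E_{ln}$ lies between the orders $R^{-1}$ and $R^{-1/2}$. This holds for any interactions and any amount of on-site dephasing.

Second, take two sites and let $R\propto N^\beta$ with $\beta>1$. Up to logarithmic factors, the exponents of pure states obey

$$1-\frac1\beta\le\alpha_{vn}\le1,\qquad \frac12\Big(1-\frac1\beta\Big)\le\alpha_{ln}\le\frac12 .\tag{5}$$

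The lower bound on $\alpha_{ln}$ also holds for mixed states. Every value in these ranges is attained by $\sqrt{1-m/k}\,|N,0\rangle+\sqrt{m/k}\,|N-k,k\rangle$ with $k\approx N^a$ and $0\le a\le1$.

### B. The two-site Bose-Hubbard model

The Hamiltonian is

$$H_{BH}=-J(\hat b_A^\dagger\hat b_B+\hat b_B^\dagger \hat b_A)-\mu\hat n_A-\frac U2\sum_{i=A,B}\hat n_i(\hat n_i-1).$$

We allow any $N\ge2$, $J>0$ and $\mu\ge0$, and $U$ of either sign. Define

$$\Delta=\mu+U(N-1),\qquad \lambda=\frac{J\sqrt N}{\Delta},\qquad w=p_N .$$

Here $\Delta$ is the energy needed to move one particle to $B$, and $w$ is the weight of the reversed configuration $|0,N\rangle$.

**Result 2.** There is an absolute constant $m_0>0$ such that every ground state with $m\le m_0$ has $\Delta>0$ and

$$\begin{aligned}
m&=(\lambda^2+Nw)\,[1+O(\sqrt m)],\\
E_{vn}&=[\phi(\lambda^2)+\phi(w)]\,[1+O(\sqrt m)],\\
E_{ln}&=\frac{2}{\ln2}(\lambda+\sqrt w)\,[1+O(\sqrt m)].
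\end{aligned}\tag{6}$$

Conversely, if $\Delta>0$ and $\lambda\le1/4$, then $m=O(\lambda^2+Nw)$, and for $\mu>0$

$$\sqrt w\le\frac{4J}{\mu}(2\lambda)^{N-1}.\tag{7}$$

Table I lists three limits.

| Limit | $R$ | $E_{vn}$ | $E_{ln}$ |
|---|---|---|---|
| $\mu\to\infty$ | $\mu^2/J^2$ | $N\dfrac{\ln R}{R}$ | $\dfrac{2\sqrt N}{\ln2}R^{-1/2}$ |
| $N\to\infty$, with $U,\mu>0$ | $U^2N^2/J^2$ | $\dfrac{J}{2U}\dfrac{\ln R}{R^{1/2}}$ | $\dfrac{2\sqrt{J/U}}{\ln 2}R^{-1/4}$ |
| $U\to\infty$, with $\mu$ tuned so that $\lambda^2\ll m\ll1$ | $N/m$ | $\dfrac{\ln R}{R}$ | $\dfrac{2}{\ln2}R^{-1/2}$ |

*Table I. Leading behaviour of the Bose-Hubbard ground state. The remaining parameters are fixed.*

The first row recovers Ref. [2]. The second replaces its fits $(\beta,\alpha_{vn},\alpha_{ln})\approx(2.15,\,0.518,\,0.220)$ by the exact values $(2,\tfrac12,\tfrac14)$, together with the prefactors. The fitted values could not have been asymptotic, because they violate (5). In the third row the ground state is close to a cat state. The factors of $N$ disappear, and the lower bounds (2) are saturated.

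### C. Open quantum system

The QASIP is

$$\partial_t\rho=-i\varepsilon[\hat L+\hat L^\dagger,\rho]+\eta\sum_{i=A,B}\mathcal D_{\hat n_i}(\rho)+\gamma\mathcal D_{\hat L}(\rho),\qquad \hat L=\hat b_A^\dagger\hat b_B,$$

with $\mathcal D_{\hat L}(\rho)=\hat L\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\rho\}$. We allow any $N\ge1$, $\gamma,\varepsilon>0$ and $\eta\ge0$. Two combinations of the parameters matter:

$$\nu=\frac{4\varepsilon^2}{\gamma(\gamma N+2\eta)},\qquad \chi=\frac{\gamma N}{\gamma N+2\eta}.$$

Besides $E_{ln}$, we compute the distillable entanglement $E_D$, which reduces to $E_{vn}$ for pure states.

**Result 3.** For all parameter values, every steady state obeys

$$R\le1+N/\nu .\tag{8}$$

If $\nu<1/26$, and hence whenever $R>26N+1$, then

$$\begin{aligned}
m&=\nu\,[1+O(\nu)],\\
E_{ln}&=\frac2{\ln2}\sqrt{\chi\nu}\,[1+O(\sqrt\nu)],\\
E_D&=\phi(\nu)-\phi\big((1-\chi)\nu\big)+O\big(\nu^2\ln(1/\nu)\big).
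\end{aligned}\tag{9}$$

Thus $E_{ln}\simeq(2/\ln2)\sqrt{\chi N/R}$ everywhere in the dilute regime. The three laws reported in Ref. [2] are limits of this one formula, as Table II shows.

| Limit | $R$ | $E_{ln}$ | $E_D$ |
|---|---|---|---|
| $\gamma\to\infty$ | $\dfrac{\gamma^2N^2}{4\varepsilon^2}$ | $\dfrac{2\sqrt N}{\ln2}R^{-1/2}$ | $N\dfrac{\ln R}{R}$ |
| $\eta\to\infty$ | $\dfrac{\gamma\eta N}{2\varepsilon^2}$ | $\dfrac{\gamma N^{3/2}}{\varepsilon\ln2}R^{-1}$ | $O\Big(\dfrac{\ln R}{R^2}\Big)$ |
| $N\to\infty$ | $\dfrac{\gamma^2N^2}{4\varepsilon^2}$ | $\dfrac{2\sqrt{2\varepsilon/\gamma}}{\ln2}R^{-1/4}$ | $\dfrac\varepsilon\gamma\dfrac{\ln R}{R^{1/2}}$ |

*Table II. Leading behaviour of the QASIP steady state. The remaining parameters are fixed.*

The fits $\beta\approx1.988$ and $\alpha\approx0.236$ become $2$ and $\tfrac14$. The large $\eta$ prefactor agrees with the derivation in Sec. III of Ref. [2]; the table there has an extra factor of 2.

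### D. Beyond two sites

For the Hamiltonian (1), let $J$ be the largest singular value of $(J_{ij})$. Let $e_k$ be the lowest energy of $H_0$ with $k$ of the $N$ particles in $B$.

**Result 4.** Suppose that $e_k-e_0\ge J\sqrt{q_k}/\xi$ for $1\le k\le N$, with $0<\xi\le1/(4d)$. Let $\sigma$ be the state of $B$ conditioned on its holding one particle. Then every ground state satisfies

$$E_{vn}=[\phi(m)+mS(\sigma)]\,[1+O(\xi)],\qquad E_{ln}=\frac{2\sqrt m}{\ln2}\,\mathrm{Tr}\sqrt\sigma\;[1+O(\xi d)].$$

This fixes the prefactors, uniformly in $N$ and for arbitrary interactions. As an application, take the attractive Bose-Hubbard model on any finite graph, with $A$ a single site. Assume its offset $\mu$ exceeds the norm $J_B$ of the hopping matrix inside $B$. Then the large $N$ row of Table I holds unchanged, with $J^2=\sum_j|J_{Aj}|^2$.

**Result 5.** Let $\psi$ be a state of $N$ bosons in continuous space of dimension $s$. Let $B$ be a cube of side $\ell$, and let $T=\sum_i\|\nabla_i\psi\|^2$ be finite. Then (2) holds for $R\ge N$, and

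$$E_{vn}\le\phi(m)+m^2+sm\Big[1+\ln\Big(1+\frac\ell\pi\sqrt{\frac{T}{sm}}\Big)\Big].\tag{10}$$

At fixed $N$, the entropy is therefore of order $\ln R/R$ as long as $\ell^2T$ grows at most polynomially in $R$. For such states it does not saturate at a constant, contrary to the conjecture of Ref. [2].

## III. Analytical treatment

### A. Arbitrary states

*Part (a).* Since $N$ is definite, $\rho_B$ commutes with $\hat n_B$. The empty state of $B$ is unique, so $p_0$ is an eigenvalue of $\rho_B$. From $1-p_0\le m\le N(1-p_0)$ and $R\ge N$ we get

$$\frac1{R+1}\le1-p_0\le\frac R{R+1}.$$

Merging the other eigenvalues into one can only lower the entropy and $\mathrm{Tr}\sqrt{\rho_B}$. By (A1),

$$E_{vn}\ge h(p_0),\qquad 2^{E_{ln}}\ge1+2\sqrt{p_0(1-p_0)}.$$

Both expressions are smallest at the ends of the allowed interval, which gives (2).

*Part (b).* The entropy bound is the standard Gibbs bound. A mode of mean occupancy $n$ has entropy at most $g(n)$, entropy is subadditive, and $g$ is concave.

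For a pure state, (A1) and the Cauchy-Schwarz inequality give

$$\|\rho^{PT}\|_1\le\Big(\sum_k\sqrt{D_kp_k}\Big)^2\le\sum_k(k+\theta)p_k\;\sum_k\frac{D_k}{k+\theta}.$$

The left side is convex in the state and the right side is affine. The inequality therefore extends to mixed states. The last sum is at most $1/\theta+\Lambda$, and choosing $\theta=\sqrt{m/\Lambda}$ completes (3).

On two sites, equality holds for the pure state with $\sqrt{p_k}\propto1/(k+\theta)$, which has the form familiar from Tsallis' maximum entropy principle [12]. Its mean $m$ sweeps the interval $(0,N/2)$ as $\theta$ runs over $(0,\infty)$. Every $R>1$ is thus reached.

*Part (c).* We use the hopping amplitude as an entanglement witness, an idea related to Refs. [13,14]. Let $X=\rho^{PT}$, and let $Q_n$ project onto total particle number $n$. Partial transposition exchanges the $B$ labels of bra and ket, so

$$X=\sum_nQ_{N+n}XQ_{N-n}.$$

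These blocks occupy distinct rows and columns, so their trace norms add. The block $n=0$ has unit trace. Hence

$$\|X\|_1\ge1+2\|Q_{N-1}XQ_{N+1}\|_1 .$$

For $i\in A$ and $j\in B$ we have $\langle\hat b_i^\dagger\hat b_j\rangle=\mathrm{Tr}(X\hat b_i^\dagger\hat b_j^\dagger)$. Only the block $Q_{N-1}XQ_{N+1}$ contributes, and $\|\hat b_i^\dagger\hat b_j^\dagger Q_{N-1}\|\le(N+1)/2$. Therefore

$$|\langle\hat b_i^\dagger\hat b_j\rangle|\le\frac{N+1}4\,(\|X\|_1-1).$$

Stationarity of $\langle\hat n_B\rangle$ requires

$$\kappa m\le|\langle[V,\hat n_B]\rangle|\le2\sum_{ij}|J_{ij}|\,|\langle\hat b_i^\dagger\hat b_j\rangle| .$$

Combining the last two displays and using $2N\ge N+1$ gives (4).

### B. Bose-Hubbard model

The ground state is $\sum_ka_k|N-k,k\rangle$. By the Perron-Frobenius theorem it is unique and all $a_k>0$. Measuring its energy $\mathcal E$ from that of $|N,0\rangle$,

$$(u_k-\mathcal E)a_k=J\big(\sqrt{q_k}\,a_{k-1}+\sqrt{q_{k+1}}\,a_{k+1}\big),\qquad u_k=k[\mu+U(N-k)].\tag{11}$$

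Put $t=a_1/a_0$. The equation for $k=0$ gives $\mathcal E=-J\sqrt N\,t<0$. The equation for $k=1$ then reads

$$\Delta\,t=J\sqrt N\Big(1-t^2+\sqrt{q_2/N}\;a_2/a_0\Big).\tag{12}$$

If $m$ is small, then $t^2\le m/(1-m)<1$. Eq. (12) then forces $\Delta>0$ and $\lambda\le t/(1-t^2)$. Also $Nw\le m$. Hence

$$\delta:=\sqrt{\lambda^2+Nw}=O(\sqrt m).\tag{13}$$

#### 1. Decay of the amplitudes

Assume only that $\Delta>0$ and $\lambda\le1/4$, and let $1\le k\le N-1$. The function $\mu+U(N-k)$ is affine in $k$. It equals $\Delta$ at $k=1$ and $\mu\ge0$ at $k=N$. Therefore

$$u_k\ge\Delta\,\frac{k(N-k)}{N-1}.$$

Both $q_k$ and $q_{k+1}$ are at most $2k(N-k)$, and $k(N-k)\ge N-1$. Since $\mathcal E<0$, Eq. (11) yields

$$a_k\le\sqrt2\,\lambda\,(a_{k-1}+a_{k+1}).$$

Let $\tau=2\lambda$. The sequences $\tau^k$ and $\tau^{N-k}$ satisfy the reverse inequality, because $\sqrt2(1+\tau^2)\le2$. So $f_k=a_k-a_0\tau^k-a_N\tau^{N-k}$ obeys $f_k\le\sqrt2\lambda(f_{k-1}+f_{k+1})$, and it is negative at $k=0$ and $k=N$. As $2\sqrt2\lambda<1$, it cannot have a positive maximum. We conclude that

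$$a_k\le a_0\tau^k+a_N\tau^{N-k},\qquad 0\le k\le N.\tag{14}$$

Squaring and summing against $k$ gives $m=O(\lambda^2+Nw)$.

#### 2. Entanglement

Now let $m\le m_0$, so that (13) and (14) both apply. Eq. (14) gives $a_1=O(\lambda)$, $a_2=O(\delta)$ and $1-p_0=O(\lambda^2+w)$. Inserting these in (12),

$$a_1=\lambda[1+O(\delta)].$$

For the intermediate amplitudes we use (14) in the form $p_k\le2\tau^{2k}+2w\tau^{2(N-k)}$. Geometric sums, and the properties of $\phi$ in Appendix A, give

$$\sum_{k=2}^{N-1}a_k=O\big(\lambda(\lambda+\sqrt w)\big),\qquad \sum_{k=2}^{N-1}kp_k=O(\lambda^2\delta^2),$$

$$\sum_{k=2}^{N-1}\phi(p_k)=O\big(\delta^2[\phi(\lambda^2)+\phi(w)]\big).$$

Up to a relative error $O(\delta)$, only $k=1$ and $k=N$ thus contribute to $m$, to $\sum_ka_k-1$ and to $\sum_{k\ge1}\phi(p_k)$. Eqs. (A1), (A2) and (13) now give (6).

#### 3. The reversed configuration

Return to the assumptions $\Delta>0$ and $\lambda\le1/4$, and let $\mu>0$. Define the discrete Wronskian

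$$W_j=J\sqrt{q_j}\,(a_{j-1}a_{N-j}-a_ja_{N-j+1}),\qquad W_0=0 .$$

Multiply (11) at $k=N-j$ by $a_j$, and subtract (11) at $k=j$ multiplied by $a_{N-j}$. Using $q_{N+1-j}=q_j$,

$$W_{j+1}-W_j=\mu(N-2j)\,a_ja_{N-j}.$$

With $K=\lceil N/2\rceil$, it follows that $0<W_1\le\dots\le W_K$.

Positivity of the $W_j$ means that $z_j=a_j/a_{N-j}$ decreases for $0\le j\le K$. Since $z_Kz_{N-K}=1$ and $N-K\le K$, we get $z_0\ge z_{N-K}\ge1$, that is, $a_N\le a_0$. Eq. (14) then gives $a_j\le2a_0\tau^j$ for $j\le N/2$. Finally,

$$\mu Na_0a_N=W_1\le W_K\le J\sqrt{q_K}\,a_{K-1}a_{N-K}\le4JNa_0^2\tau^{N-1},$$

which proves (7).

### C. The QASIP

Let $r_{kl}=i^{\,k-l}\langle N-k,k|\rho|N-l,l\rangle$. This matrix is positive semidefinite and has diagonal $p_k$. The steady state equations are

$$\begin{aligned}
G_{kl}\,r_{kl}={}&\gamma\sqrt{q_{k+1}q_{l+1}}\,r_{k+1,l+1}+\varepsilon\sqrt{q_k}\,r_{k-1,l}+\varepsilon\sqrt{q_l}\,r_{k,l-1}\\
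&-\varepsilon\sqrt{q_{k+1}}\,r_{k+1,l}-\varepsilon\sqrt{q_{l+1}}\,r_{k,l+1},
\end{aligned}\tag{15}$$

where $G_{kl}=\eta(k-l)^2+\frac\gamma2(q_k+q_l)$. We abbreviate

$$G=G_{01}=\eta+\frac{\gamma N}2,\qquad c=\frac{\varepsilon\sqrt N}G .$$

Then $\nu=2\varepsilon^2/(\gamma G)$, $\chi=\gamma N/(2G)$ and $c^2=\chi\nu$.

#### 1. Exact relations

The diagonal equations say that $\gamma q_kp_k-2\varepsilon\sqrt{q_k}\,\mathrm{Re}\,r_{k-1,k}$ does not depend on $k$. It vanishes at $k=0$, so

$$\mathrm{Re}\,r_{k-1,k}=\frac{\gamma\sqrt{q_k}}{2\varepsilon}\,p_k .\tag{16}$$

For $N=1$, Eqs. (16) and (A3) give equality in (4), with $\kappa=\gamma$ and $J_1=\varepsilon$. Here $r_{01}$ is real by (15).

Next, multiply (15) at $l=k+1$ by $\sqrt{q_{k+1}}$, take real parts, and sum over $k$. The terms $r_{k,k+2}$ cancel in pairs. Using $q_{k+1}-q_k=N-2k$ and (16),

$$\frac\gamma{2\varepsilon}\sum_{k=0}^{N-1}\Big[\eta+\frac\gamma2(N-2k)\Big]q_{k+1}p_{k+1}=\varepsilon(N-2m).$$

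The bracket is at most $G$, and $\sum_kq_kp_k\le Nm$. Hence $N-2m\le Nm/\nu$. Dividing by $m$ gives (8).

#### 2. A maximum principle

Let $\nu<1/26$. For $0\le k\le l\le N$ define the weights

$$\omega_{kl}=(2\nu)^k\Big(\frac{\gamma\nu}{\varepsilon}\Big)^{l-k}\prod_{j=k+1}^{l}\sqrt{q_j},$$

and let $M=\max_{k\le l}|r_{kl}|/\omega_{kl}>0$. We show that the maximum is attained at $(0,0)$.

Take $k<l$. In units of $M\omega_{kl}$, the five terms on the right of (15) are bounded, in order, by

$$2\gamma\nu q_{l+1},\qquad \tfrac12\gamma q_k,\qquad \tfrac12G,\qquad \nu G,\qquad \gamma\nu q_{l+1}.\tag{17}$$

Since $q_{l+1}\le2q_l$ and $G\le\eta+\gamma q_l/2$, their sum is at most

$$\tfrac12\gamma q_k+\big(\tfrac12+13\nu\big)\big(\eta+\tfrac12\gamma q_l\big)<G_{kl}.$$

So no off-diagonal entry attains $M$. For $k\ge1$, Eq. (16) gives $p_k/\omega_{kk}=\mathrm{Re}\,r_{k-1,k}/\omega_{k-1,k}<M$. Therefore $M=p_0$, and in particular

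$$p_k\le(2\nu)^k,\qquad p_0=1-O(\nu).\tag{18}$$

Now take $(k,l)=(0,1)$, for which $\omega_{01}=2c$. The second term of (15) vanishes and the third equals $\varepsilon\sqrt N\,p_0$. By (17), the other three total at most $26\nu Gc\,p_0$ in modulus. Together with (16) and (18), this gives

$$r_{01}=c[1+O(\nu)],\qquad p_1=\nu[1+O(\nu)],\qquad m=\nu[1+O(\nu)].\tag{19}$$

#### 3. Entanglement

By (A3), $2^{E_{ln}}=\sum_{kl}|r_{kl}|$. We must show that the remaining coherences are small compared with $c$, even when strong dephasing makes $c$ much smaller than $\sqrt\nu$.

Positivity and (18) give $|r_{kl}|\le(2\nu)^{(k+l)/2}$. Insert this on the right of (15) for $k<l$. Use $G_{kl}\ge G$, $q_j\le jN$, and $\gamma N/G=2\chi\le2c/\sqrt\nu$. Each of the five terms then contributes at most $c(l+1)(2\nu)^{(k+l-1)/2}$, so

$$|r_{kl}|\le5c\,(l+1)(2\nu)^{(k+l-1)/2}.$$

The sum over $k<l$ with $k+l\ge2$ is $O(c\sqrt\nu)$. Hence $2^{E_{ln}}=1+2c[1+O(\sqrt\nu)]$, which is the second line of (9).

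For $E_D$ we use (A3) again. Eqs. (A2), (18) and (19) give $S(\rho_B)=\phi(\nu)+O(\nu^2\ln(1/\nu))$.

To find $S(\rho)$, delete the coherences between the subspaces $k\le1$ and $k\ge2$. The second subspace has weight $O(\nu^2)$. By the measurement inequality in Appendix A, the entropy changes by $O(\nu^2\ln(1/\nu))$. The block $k\ge2$ contributes at most $-\sum_{k\ge2}p_k\ln p_k$, which is of the same order.

The remaining $2\times2$ block has trace $1-O(\nu^2)$ and determinant

$$p_0p_1-|r_{01}|^2=(1-\chi)\nu+O(\nu^2).$$

Its smaller eigenvalue is therefore $(1-\chi)\nu+O(\nu^2)$. Thus $S(\rho)=\phi((1-\chi)\nu)+O(\nu^2\ln(1/\nu))$, which completes (9).

### D. Large number of particles and other limits

In the Bose-Hubbard model, fix $J,U,\mu>0$ and let $N\to\infty$. Then $\lambda\simeq J/(U\sqrt N)$, and by (7) $w$ decays faster than exponentially. So $m\to0$ and (6) applies. We obtain

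$$R\simeq N/\lambda^2\simeq U^2N^2/J^2,\qquad \lambda^2\simeq (J/U)\,R^{-1/2},$$

and hence the second row of Table I. For $\mu\to\infty$, Eq. (7) gives $Nw/\lambda^2\to0$, and the first row follows.

For the third row, fix $N$ and $J$ and take $U$ large. Then $\lambda\le J\sqrt N/[U(N-1)]$ for all $\mu\ge0$. The occupancy $m$ is continuous in $\mu$, equals $N/2$ at $\mu=0$, and vanishes as $\mu\to\infty$. We may therefore tune $\mu$ so that $\lambda^2\ll m\ll1$. Eq. (6) then gives $w\simeq m/N\simeq1/R$.

In the QASIP, $N\to\infty$ gives $\chi\to1$ and $\nu\simeq4\varepsilon^2/(\gamma^2N)\simeq(2\varepsilon/\gamma)R^{-1/2}$. The limit $\gamma\to\infty$ also has $\chi\to1$, with $\nu\simeq N/R$. For $\eta\to\infty$ we have $\nu\simeq N/R$ and $\chi=\gamma^2N\nu/(4\varepsilon^2)$. Substituting in (9) yields Table II.

## IV. Discussion

At fixed $N$, the power law for pure states follows from the conservation law and the uniqueness of the empty state of $B$. The dynamics can change only the prefactor. In open systems the exponent can change too, and the QASIP realizes both ends of the range $\frac12\le\alpha\le1$ allowed by Result 1.

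Ref. [2] suggested designing systems with small $\alpha$. Eq. (5) sets the limit of that programme on two sites, and both models reach it at large $N$. The particle number itself is no obstacle. Keeping $\lambda$ or $\nu$ at a small fixed value, by raising the hopping in proportion to $\sqrt N$, keeps the entanglement bounded away from zero as $N\to\infty$.

As in Refs. [2,3], we have quantified entanglement between modes. If local operations must conserve particle number, only the part $\sum_kp_kS(\sigma_k)$ of (A1) is accessible [15]. Using the rest requires a phase reference.

Some questions remain open. Results 2 and 3 do not cover $1\ll R\lesssim N$, where $B$ is no longer nearly empty. In the limit $\eta\to\infty$ we have only an upper bound on $E_D$. We have also not treated a bias in one of several conserved charges, for which Ref. [3] finds different exponents.

## Appendix A: Entanglement quantifiers

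For a pure state, $E_{vn}=S(\rho_B)$ and $\|\rho^{PT}\|_1=(\mathrm{Tr}\sqrt{\rho_B})^2$ [16]. At definite $N$ we have $\rho_B=\bigoplus_kp_k\sigma_k$, where $\sigma_k$ is a state on the $k$-particle space of $B$. Hence

$$E_{vn}=\sum_k[-p_k\ln p_k+p_kS(\sigma_k)],\qquad 2^{E_{ln}}=\Big(\sum_k\sqrt{p_k}\,\mathrm{Tr}\sqrt{\sigma_k}\Big)^2,\tag{A1}$$

with $1\le\mathrm{Tr}\sqrt{\sigma_k}\le\sqrt{D_k}$. Expanding $-p_0\ln p_0$ about $p_0=1$ gives

$$-\sum_kp_k\ln p_k=\sum_{k\ge1}\phi(p_k)+O\big((1-p_0)^2\big).\tag{A2}$$

On $[0,1]$ the function $\phi$ is increasing and concave, with $\phi(0)=0$. It is thus subadditive, and $|\phi(x)-\phi(y)|\le\phi(|x-y|)$. It also obeys $\phi(xy)=y\phi(x)+xy\ln(1/y)$.

On two sites, any state of definite $N$ is maximally correlated, and

$$\|\rho^{PT}\|_1=\sum_{k,l}|\rho_{kl}|,\qquad E_D=S(\rho_B)-S(\rho).\tag{A3}$$

The first identity [17] holds because $\rho^{PT}$ has at most one nonzero entry in each row and column. In the second, the hashing inequality [18] gives "$\ge$". The opposite inequality holds because $E_D$ is at most the relative entropy between $\rho$ and any separable state [19], here the diagonal part of $\rho$.

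Finally, let $\rho'$ result from an unread two-outcome projective measurement with probabilities $x$ and $1-x$. Then $S(\rho)\le S(\rho')\le S(\rho)+h(x)$ [20].

## Appendix B: General lattices

Let $\psi_k$ be the component of the ground state with $k$ particles in $B$, and put $a_k=\|\psi_k\|$. A singular value decomposition of $(J_{ij})$ and the Cauchy-Schwarz inequality give

$$|\langle\psi_k|V|\psi_{k-1}\rangle|\le J\sqrt{q_k}\,a_ka_{k-1}.$$

The ground energy obeys $\mathcal E\le e_0$, since $V$ has no diagonal block. Taking the inner product of the eigenvalue equation with $\psi_k$, and using the hypothesis, we get

$$a_k\le\xi\,(a_{k-1}+\sqrt2\,a_{k+1}),\qquad 1\le k\le N.$$

Starting from $a_{N+1}=0$, downward induction gives $a_k\le2\xi a_{k-1}$. Hence $p_1\le4\xi^2$, and both $m$ and $1-p_0$ equal $p_1[1+O(\xi^2)]$. Since $D_k\le d^k$ and $d\le1/(4\xi)$,

$$\sum_{k\ge2}a_k\mathrm{Tr}\sqrt{\sigma_k}\le4\xi d\,a_1,\qquad \sum_{k\ge2}[\phi(p_k)+p_kS(\sigma_k)]=O\big(\xi\phi(p_1)\big).$$

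Eqs. (A1) and (A2) now give Result 4, with $\sigma=\sigma_1$.

For the application, fix the graph and the couplings. The attraction in $B$ is largest when its particles share one site, so

$$e_k-e_0\ge k[\mu-J_B+U(N-k)]\ge\min(\mu-J_B,U)\,q_k .$$

We may thus take $\xi=O(N^{-1/2})$. The eigenvalue equation in the sector $k=0$ gives $e_0-\mathcal E=O(1)$. In the sector $k=1$ we then have $H_0-\mathcal E=UN+O(1)$. The source terms in that sector have norms $J\sqrt N\,a_0$ from $\psi_0$ and $O(N^{-1/2})$ from $\psi_2$. Therefore

$$m=\frac{J^2}{U^2N}\,[1+O(1/N)].$$

The state $\sigma$ is pure, because $A$ has only one state with $N-1$ particles. Result 4 then reproduces the second row of Table I.

## Appendix C: The continuum

The proof of (2) did not use the lattice. For (10), take the cosine (Neumann) modes of the cube, labelled by $\mathbf j\in\{0,1,\dots\}^s$, with mean occupancies $n_{\mathbf j}$. Then $\sum n_{\mathbf j}=m$, and Parseval's identity gives

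$$\frac{\pi^2}{\ell^2}\sum_{\mathbf j}|\mathbf j|^2n_{\mathbf j}=N\int_{x_1\in B}|\nabla_1\psi|^2\le T .$$

By subadditivity and $g(x)\le\phi(x)+x^2$,

$$E_{vn}\le\sum_{\mathbf j}g(n_{\mathbf j})\le\phi(m)+m^2+mS_1,$$

where $S_1$ is the Shannon entropy of the distribution $n_{\mathbf j}/m$.

Under this distribution, the means of the $s$ components of $\mathbf j$ average to at most $\bar\jmath=(\ell/\pi)\sqrt{T/(sm)}$. A nonnegative integer variable with mean $x$ has entropy at most $g(x)$. Subadditivity and concavity therefore give

$$S_1\le s\,g(\bar\jmath)\le s[1+\ln(1+\bar\jmath)],$$

which proves (10).
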